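\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\PP}{\mathbf{P}^1}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Clifford's theorem for vector bundles on $k$-gonal curves]{Clifford's theorem for vector bundles on $k$-gonal curves via stability along the pencil}
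\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a general $k$-gonal curve of genus $g$, line bundles of degree $d\leq g-1$ have at most $d/k+1$ sections, up to a correction near $d=g-1$. We determine the gonalities for which this refinement of Clifford's theorem extends to semistable bundles of all ranks.

We prove the sharp inequality $h^0(E)\leq \deg(E)/k+\rk(E)$ on every trigonal curve and on a general tetragonal curve. In arbitrary gonality, it holds on a very general curve for slopes up to $g/50-2k$. Finally, we show that it fails in large genus for every $k\geq 5$: representations of the symmetric group yield semistable bundles of slope at most $g-1$ with about $g/(2\sqrt{k})$ sections per unit of rank.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Clifford's theorem bounds the number of sections of a special line bundle of degree $d\geq 0$ on a smooth complex curve $C$ of genus $g$ by $d/2+1$. The denominator $2$ is the degree of the hyperelliptic pencil, and on other curves one can do better. Maroni's description of the linear series on a trigonal curve \cite{Mar46, MS86} gives the bound $d/3+1$ for $0\leq d\leq g-1$. On a general $k$-gonal curve, the special line bundles are understood thanks to Coppens--Martens \cite{CM99}, Pflueger \cite{Pfl17}, Jensen--Ranganathan \cite{JR21} and H.~Larson \cite{Lar21}. For $k\geq 3$, Pflueger's theorem implies that $h^0(C,L)\leq d/k+1$ when $0\leq d\leq g-k+2$, and that the same bound holds up to $d=g-1$ with an error depending only on $k$.

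\vskip 4pt

Much less is known in higher rank. A semistable bundle $E$ of rank $n$, degree $d$ and slope $\mu=d/n\in[0,2g-2]$ satisfies $h^0(C,E)\leq d/2+n$, see \cite{BGN97}. Away from the ends of this interval, Re \cite{Re98} improved the bound to $(d+n)/2$ on non-hyperelliptic curves, and Mercat \cite{Mer02} to $d/2$ on curves of Clifford index at least $2$. These results, like the theory of higher rank Clifford indices of Lange and Newstead \cite{LN10}, lower the constant term but keep the coefficient $1/2$. Using Bridgeland stability, Feyzbakhsh and Li \cite{FL21} found much stronger bounds for plane curves and for curves on $K3$ surfaces of Picard number one, whose gonality however grows with the genus. Components of rank two Brill--Noether loci on general $k$-gonal curves have been studied by Choi, Flamini and Kim, see \cite{CFK26}. To our knowledge, the correct coefficient in arbitrary rank has remained unknown even for trigonal curves.

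\vskip 4pt

In this paper we decide for which $k$ the natural extension of the rank one bound, namely
\begin{equation}\label{eq:main}
h^0(C,E)\leq \frac{d}{k}+n,
\end{equation}
holds for semistable bundles. If $A$ is the pencil of degree $k$, the bundles $(A^{a})^{\oplus n}$ with $a\geq 0$ show that \eqref{eq:main} cannot be improved.

\subsection{Trigonal and tetragonal curves}
Our first result extends Maroni's bound to all ranks, and does the same in gonality four.

\begin{Thm}\label{thm:A}
Let $f\colon C\to\PP$ be a cover of degree $k$ and genus $g$, set $A:=f^*\cO_{\PP}(1)$, and let $E$ be a semistable bundle on $C$ of rank $n$, degree $d$ and slope $\mu\geq 0$.
\begin{enumerate}
\item If $k=3$ and $\mu\leq g-1$, then $h^0(C,E)\leq d/3+n$.
\item If $k=4$ and $f$ is general, then $h^0(C,E)\leq d/4+n$, provided that $\mu\leq g-1$ for $g$ odd and $\mu\leq g-2$ for $g$ even.
\end{enumerate}
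When $\mu$ is strictly below the stated limit, equality forces $E\cong (A^a)^{\oplus n}$ for some $a\geq 0$.
\end{Thm}

No generality is required in part (1). In part (2) it suffices that $f$ be simply branched and that its resolvent triple cover have balanced scrollar invariants. This is an open condition which does not depend on $n$.

\subsection{Curves of arbitrary gonality}
For every $k$, inequality \eqref{eq:main} survives in a range of slopes proportional to the genus, with a factor that depends neither on $k$ nor on the rank.

\begin{Thm}\label{thm:B}
Let $C$ be a very general $k$-gonal curve of genus $g$. Then \eqref{eq:main} holds for every semistable bundle on $C$ of slope $0\leq \mu\leq g/50-2k$.
\end{Thm}

As soon as $k\geq 5$, some restriction of this kind is necessary, in contrast with the case of line bundles.

\begin{Thm}\label{thm:C}
For each $k\geq 2$ there is a constant $c(k)$ such that every smooth curve $C$ of genus $g\geq 2$ with a $g^1_k$ carries a semistable bundle $E$ of rank at most $c(k)$ and slope at most $g-1$ satisfying
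\[
\frac{h^0(C,E)}{\rk (E)}\geq \frac{g}{\lceil 2\sqrt{k-1}\,\rceil}-c(k).
\]
\end{Thm}

The denominator equals $k$ for $k=2,3,4$ and is smaller than $k$ for all $k\geq 5$. Hence the rank one coefficient $1/k$ is valid in all ranks, up to slope $g-1$, precisely when $k\leq 4$. To summarize, let $\beta(C)$ denote the supremum of $h^0(C,E)/\rk(E)$ over all semistable bundles of slope at most $g-1$.

\begin{Cor}\label{cor:D}
Fix $k\geq 2$ and let $C$ be a very general $k$-gonal curve of genus $g\to\infty$. If $k\leq 5$, then
\[
\beta(C)=\frac{g}{\lceil 2\sqrt{k-1}\,\rceil}+O(1).
\]
If $k\geq 6$, then $g/\lceil 2\sqrt{k-1}\,\rceil-O(1)\leq\beta(C)\leq g/4+2$.
\end{Cor}

We do not determine the leading coefficient of $\beta(C)$ for $k\geq 6$, nor the optimal range of slopes in Theorem \ref{thm:B}.

\subsection{Stability along the pencil}
As in \cite{Lar21}, the sections of $E$ are read off from the non-negative part $F$ of $f_*E$. Over a general point of $\PP$, the evaluation $f^*F\to E$ is a vector space with $k$ quotients, that is, a representation of a star-shaped quiver. We filter $F$ according to the stability of this representation in the sense of King \cite{Kin94}. This reduces \eqref{eq:main} to a lower bound for the \emph{height} of a stable pair $(F,E)$, a statement in which the semistability of $E$ no longer appears (Proposition \ref{prop:reduction}). The non-negativity of this height is an instance of the principle of Cornalba and Harris \cite{CH88}. We need it to grow linearly with $g$.

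\vskip 4pt

The quiver is of finite type for $k\leq 3$, tame for $k=4$ and wild for $k\geq 5$, which accounts for the change of behavior above. In Section \ref{sec:low} we obtain the sharp height bound in the first two cases. In Section \ref{sec:exp} we treat arbitrary $k$ by degenerating $C$ to a union of rational curves glued along expander graphs. There we use the idea of Li and Yau \cite{LY82} of balancing a map and then applying a spectral gap; see \cite{AGL07} for maps to Grassmannians and \cite{CKK15} for dual graphs.

\vskip 4pt

The bundles of Theorem \ref{thm:C} are constructed in Section \ref{sec:sym} from the Galois closure of $f$. Their direct images are sums of the bundles studied by Castryck, Vermeulen and Zhao \cite{CVZ23}, and the slopes of the summands follow Kerov's transition measure \cite{Ker93}.

\section{Stability along a pencil}\label{sec:stab}

In this section we introduce stable pairs and their heights, and we explain how heights control the sections of semistable bundles. Throughout the paper we set
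\[
B:=g+k-1.
\]
Thus a simply branched cover $f\colon C\to\PP$ of degree $k$ and genus $g$ has $2B$ branch points. For any cover of this degree and genus, Riemann--Roch gives
\begin{equation}\label{eq:RR}
\deg f_*G=\deg G-B\cdot \rk G
\end{equation}
for every vector bundle $G$ on $C$.

\subsection{Configurations}
Let $\kappa$ be a field of characteristic zero and $R$ an \'etale $\kappa$-algebra of degree $k$. A \emph{configuration} is a finite-dimensional $\kappa$-vector space $U\neq 0$ with a surjection of $R$-modules $\varphi\colon U\otimes R\to Q$. For a nonzero subspace $U'\subseteq U$ we set
\[
N(U'):=\dim_\kappa\varphi(U'\otimes R),\qquad \sigma(U'):=\frac{N(U')}{\dim U'}\in[0,k].
\]
Both $U'$ and $U/U'$ inherit configurations, with targets $\varphi(U'\otimes R)$ and $Q/\varphi(U'\otimes R)$. We say that $U$ is \emph{semistable} (resp.\ \emph{stable}) if $\sigma(U')\geq\sigma(U)$ (resp.\ $>$) for all $0\neq U'\subsetneq U$.

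Since $N$ is submodular, the usual formalism applies. Every configuration has a unique Harder--Narasimhan filtration, whose factors are semistable of increasing slope $\sigma$. Semistability is preserved by extensions of $\kappa$ and by direct sums of equal slope. A semistable configuration has finitely many stable Jordan--H\"older factors.

When $R=\kappa^k$, a configuration consists of $k$ surjections $\varphi_i\colon U\to Q_i$, or equivalently of their kernels $S_i$. In this case we need two standard facts from geometric invariant theory, see \cite[Proposition 4.3]{MFK94}, \cite{Kin94} and \cite{KN79}. Assume that $U$ is semistable, and write $m=\dim U$ and $N=N(U)$.

\begin{enumerate}
\item[(G1)] Regard the $\varphi_i$ as matrices. There are an integer $r>0$ and a polynomial $\Psi$ with rational coefficients in their entries such that $\Psi(\varphi)\neq 0$ and
\[
\Psi\bigl((h_i^{-1}\varphi_i h)_i\bigr)=\det(h)^{rN}\prod_i\det(h_i)^{-rm}\cdot\Psi(\varphi)
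\]
identically, for $h\in GL(U)$ and $h_i\in GL(Q_i)$. Conversely, the existence of such a $\Psi$ implies semistability, which is therefore an open condition.
\item[(G2)] If $\kappa=\bC$, there are Hermitian metrics on $U$ for which $\sum_iP_i$ is arbitrarily close to $\sigma(U)\cdot\mathrm{Id}$. Here $P_i$ denotes the orthogonal projection onto $S_i^\perp$.
\end{enumerate}

\subsection{Pairs and their heights}
Let $f\colon C\to\PP$ be a finite flat map of degree $k$ from a smooth or nodal curve, over a field of characteristic zero.

\begin{Def}
A \emph{pair} of type $(m,n)$ consists of a vector bundle $F$ of rank $m$ on $\PP$, a vector bundle $E$ of rank $n>0$ on $C$, and a map $\varphi\colon f^*F\to E$ which is surjective at the generic points of $C$. The pair is \emph{(semi)stable} if its configuration at the generic point of $\PP$ is so. Its \emph{height} is
\[
\hgt(F,E):=\deg E-\frac{kn}{m}\deg F.
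\]
We say that $f$ has \emph{property $(H_b)$} if every stable pair satisfies
\begin{equation}\label{eq:Hb}
\hgt(F,E)\geq b\cdot n\Bigl(1-\frac nm\Bigr).
\end{equation}
\end{Def}

Note that $n\leq m$. If $C$ is irreducible, stability means that $n'/m'>n/m$ for each subbundle $F'\subset F$ of rank $0<m'<m$, where $n'$ is the rank of $\varphi(f^*F')$.

\begin{Prop}\label{prop:reduction}
Let $C$ be a smooth connected curve over an algebraically closed field, and assume that $f$ has property $(H_b)$. Then \eqref{eq:main} holds for every semistable bundle $E$ of slope $0\leq\mu\leq b-k$. If $\mu<b-k$ and equality holds, then $E\cong(A^a)^{\oplus n}$ for some $a\geq 0$.
\end{Prop}

\begin{proof}
We may assume that $h^0(C,E)>0$. Let $F\subseteq f_*E$ be the sum of the summands of non-negative degree and let $m$ be its rank, so that $h^0(C,E)=\deg F+m$.

Among the nonzero subbundles of $F$ minimizing $n'/m'$, choose one of least rank and call it $F_1$. Let $E_1\subseteq E$ be the saturation of the image of $f^*F_1$. Repeating this with $f^*(F/F_1)\to E/E_1$, we get filtrations by subbundles
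\[
0=F_0\subset F_1\subset\cdots\subset F_s=F,\qquad 0=E_0\subset E_1\subset\cdots\subset E_s\subseteq E.
\]
Their successive quotients have ranks $m_j$ and $n_j$, with $n_j/m_j$ non-decreasing. Since $F\to f_*E$ is injective, we have $n_1>0$. Hence the $(F_j/F_{j-1},E_j/E_{j-1})$ are stable pairs, and the numbers $t_j:=m_j/n_j$ satisfy $t_1\geq\cdots\geq t_s\geq 1$. With $d_j:=\deg(E_j/E_{j-1})$, property $(H_b)$ reads
\[
k\deg(F_j/F_{j-1})\leq t_jd_j-b(m_j-n_j).
\]
The semistability of $E$ gives $\sum_{i\leq j}(d_i-\mu n_i)\leq 0$ for all $j$. Summation by parts then yields $\sum_j t_j(d_j-\mu n_j)\leq 0$, that is, $\sum_j t_jd_j\leq \mu m$. Writing $\bar n:=\sum_j n_j\leq\min\{m,n\}$, we obtain
\[
k\cdot h^0(C,E)\leq(\mu+k)m-b(m-\bar n)=(\mu+k)\bar n-(b-k-\mu)(m-\bar n)\leq(\mu+k)n,
\]
which is \eqref{eq:main}.

If equality holds and $\mu<b-k$, then $m=\bar n=n$, and consequently $k\deg F=d$. The generically surjective map $f^*F\to E$ is then an isomorphism. As $E$ is semistable, all summands of $F$ have the same degree.
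\end{proof}

\subsection{Two standard tools}
Let $f\colon C\to\PP$ be connected and simply branched. Its Galois closure $\pi\colon Z\to\PP$ has group $\fS_k$, and $C=Z/\fS_{k-1}$. To a representation $W$ of $\fS_k$ one attaches, as in \cite{CVZ23}, the bundle
\[
\cV_W:=(\pi_*\cO_Z\otimes W)^{\fS_k}.
\]
Let $z$ be a local coordinate at a point of $Z$ fixed by a transposition, and let $W^{\pm}$ be the eigenspaces of that transposition. Near this point,
\begin{equation}\label{eq:local}
\pi^*\cV_W=(W^+\otimes\cO_Z)\oplus(W^-\otimes z\cO_Z)\subseteq W\otimes\cO_Z,
\end{equation}
whereas away from the ramification the inclusion is an equality. In particular,
\begin{equation}\label{eq:degV}
\deg\cV_W=-B\cdot\dim W^-.
\end{equation}

We shall also use the following consequence of the boundedness of semistable bundles, Langton's theorem \cite{Lan75} and the semicontinuity of $h^0$.

\begin{Lem}\label{lem:closed}
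For fixed $n$, $d$ and $h$, the curves carrying a semistable bundle of rank $n$ and degree $d$ with at least $h$ sections form a closed subset of $\cM_g$.
\end{Lem}

Recall finally that the locus $\cM^1_{g,k}\subseteq\cM_g$ of curves with a $g^1_k$ is closed and irreducible, being the closure of the image of the Hurwitz space of simply branched covers.

\section{Trigonal and tetragonal curves}\label{sec:low}

We now prove Theorem \ref{thm:A}. The argument is organized by the Euler form of the quiver, which on pairs of type $(m,n)$ equals
\[
q(m,n):=m^2-kmn+kn^2.
\]

\subsection{Rigid pairs}
The following estimate holds for every cover of any degree.

\begin{Prop}\label{prop:rigid}
Let $C$ be smooth and connected, and let $(F,E)$ be a stable pair of type $(m,n)$ with $q(m,n)>0$. Then $\hgt(F,E)\geq B\cdot n(1-n/m)$.
\end{Prop}

\begin{proof}
Replacing $E$ by the image of $\varphi$ does not increase the height, so we may assume that $\varphi$ is surjective, with kernel $S$. Restricting endomorphisms to $S$ and composing with $\varphi$ defines a map
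\[
\alpha\colon\mathcal{E}nd(F)\longrightarrow f_*\mathcal{H}om(S,E)
\]
between bundles of ranks $m^2$ and $kn(m-n)$. These ranks differ by $q(m,n)$. The kernel $\cA$ of $\alpha$ is the sheaf of algebras of endomorphisms whose pullback preserves $S$. Let $D$ be its generic fibre.

We claim that $D$ is a division algebra. Otherwise some $a\in D$ has both a nonzero kernel and a nonzero image, of ranks $m'$ and $m''=m-m'$. They generate subsheaves of $E$ of ranks $n'$ and $n''$. Since $a$ acts on the generic fibre of $E$, we have $n'+n''\leq n$. This contradicts the inequalities $n'>m'n/m$ and $n''>m''n/m$ given by stability.

At the generic point $\alpha$ is left $D$-linear, so its cokernel is a vector space over $D$. The dimension of this cokernel over the function field of $\PP$ is $\dim D-q(m,n)<\dim D$, hence it vanishes. Thus $\alpha$ is generically surjective, and
\[
\deg f_*\mathcal{H}om(S,E)\geq\deg\mathcal{E}nd(F)-\deg\cA=-\deg\cA.
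\]
The form $(a,a')\mapsto\tr(aa')$ is nondegenerate on $D$, because $\tr(aa^{-1})=m\neq0$. It embeds $\cA$ into $\cA^\vee$, so $\deg\cA\leq 0$.

Finally, $\deg\mathcal{H}om(S,E)=m\deg E-kn\deg F=m\cdot\hgt(F,E)$. By \eqref{eq:RR}, we conclude that $m\cdot\hgt(F,E)\geq Bn(m-n)$.
\end{proof}

\subsection{The isotropic case in degree four}
For $k=4$ we have $q(m,n)=(m-2n)^2$, so only pairs of type $(2n,n)$ remain. We treat them by means of cross-ratios.

Let $W$ be the two-dimensional irreducible representation of $\fS_4$. We realize it as the span of the polynomials $(u_i-u_j)(u_l-u_p)$, where $\{i,j,l,p\}=\{1,2,3,4\}$. If $f$ is simply branched, the quotient $\fS_4\to\fS_3$ defines its resolvent, a triple cover $f'\colon C'\to\PP$ simply branched over the same points, and $f'_*\cO_{C'}=\cO_{\PP}\oplus\cV_W$. When the branch points are general, $f'$ is a general triple cover. Its scrollar invariants are then balanced \cite{Mar46, Bal89}, that is,
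\begin{equation}\label{eq:balanced}
\cV_W\cong\cO_{\PP}\bigl(-\lfloor B/2\rfloor\bigr)\oplus\cO_{\PP}\bigl(-\lceil B/2\rceil\bigr).
\end{equation}

\begin{Prop}\label{prop:isotropic}
Let $f$ be a simply branched cover of degree $4$ satisfying \eqref{eq:balanced}. Then every semistable pair of type $(2n,n)$ has $\hgt(F,E)\geq n\lfloor B/2\rfloor$.
\end{Prop}

\begin{proof}
Let $p_1,\ldots,p_4\colon Z\to C$ be the four projections, each of degree $6$, and let $\varphi_i\colon\pi^*F\to p_i^*E$ be the induced maps. For $u=(u_1,\ldots,u_4)\in\bC^4$, denote by $\Delta(u)$ the determinant of
\[
\pi^*F\oplus\pi^*F\longrightarrow\bigoplus_{i=1}^4p_i^*E,\qquad(v,w)\mapsto\bigl(\varphi_i(v+u_iw)\bigr)_i.
\]
It is a section of a line bundle $\cL$ on $Z$ of degree $24(\deg E-2\deg F)=24\hgt(F,E)$. After homogenization, $\Delta$ is an $SL_2$-invariant of four binary vectors, of degree $n$ in each. The space of such invariants is $\Sym^nW$, so
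\[
\Delta\in H^0(Z,\Sym^nW\otimes\cL).
\]

\textbf{Step 1.} We show that $\Delta\neq0$. Assume otherwise, and work with the semistable configuration $(U;S_1,\ldots,S_4)$ of slope $2$ at the generic point of $Z$. For every $u$ with distinct entries, there is $(v,w)\neq(0,0)$ with $v+u_iw\in S_i$ for all $i$. Set $U_u:=\langle v,w\rangle$.

If $U_u$ were a line, it would lie in at least three of the $S_i$, and $N(U_u)\leq1$ would violate semistability. So $U_u$ is a plane. Semistability gives $N(U_u)\geq 4$, hence $S_i\cap U_u$ is exactly the line spanned by $v+u_iw$. Therefore $U_u$ is a stable subconfiguration of slope $2$, given by four distinct lines with the cross-ratio of $u$. Letting $u$ vary, we find infinitely many non-isomorphic Jordan--H\"older factors of $U$, which is absurd.

\vskip 3pt

\textbf{Step 2.} We study $\Delta$ at a ramification point of $\pi$, with local coordinate $z$. After renumbering, this point is fixed by $(12)$, so $p_1$ and $p_2$ send it to the same point of $C$. In a local frame of $E$ at that point, the matrix $\varphi_1-\varphi_2$ is divisible by $z$. Subtracting the second block of rows from the first shows that $\Delta$ lies in the ideal $(z,u_1-u_2)^n$.

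The eigenspaces $W^-$ and $W^+$ are spanned respectively by
\[
\xi=(u_1-u_2)(u_3-u_4)\quad\text{and}\quad\eta=(u_1-u_3)(u_2-u_4)+(u_2-u_3)(u_1-u_4).
\]
Write $\Delta=\sum_jc_j(z)\xi^j\eta^{n-j}$. For fixed general $u_2,u_3,u_4$, the function $\xi/\eta$ of $u_1$ is a local coordinate at $u_1=u_2$. It follows that $z^{n-j}$ divides $c_j$. In other words, $\Delta$ is a form in $\xi$ and $z\eta$ with regular coefficients.

Tensoring by the sign representation exchanges the two eigenspaces. Hence, by \eqref{eq:local}, $\Delta$ is a nonzero section of $\Sym^n(\pi^*\cV_{W\otimes\mathrm{sgn}})\otimes\cL$. Since $W\otimes\mathrm{sgn}\cong W$, the splitting \eqref{eq:balanced} gives $\deg\cL\geq24n\lfloor B/2\rfloor$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
For $k=3$ the form $q$ is positive definite, so $f$ has property $(H_b)$ with $b=g+2$ by Proposition \ref{prop:rigid}. For $k=4$, Propositions \ref{prop:rigid} and \ref{prop:isotropic} give property $(H_b)$ with $b=2\lfloor (g+3)/2\rfloor$. In both cases we conclude by Proposition \ref{prop:reduction}.
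\end{proof}

\section{Curves of arbitrary gonality via expander graphs}\label{sec:exp}

This section is devoted to Theorem \ref{thm:B}. We first bound heights on a nodal cover having $O(k)$ nodes. We then degenerate the base $\PP$ so that the contributions of many such covers add up.

\subsection{Covers attached to graphs}
Let $\Gamma$ be a graph on the vertices $1,\ldots,k$, possibly with multiple edges but without loops. Choose distinct points $x_e\in\PP$ indexed by its edges. Take $k$ copies of $\PP$, called \emph{sheets}, and for each edge $e=\{i,l\}$ glue the sheets $i$ and $l$ at $x_e$. We obtain a nodal cover $T_\Gamma\to\PP$ of degree $k$.

We call $\Gamma$ an \emph{expander} if its vertices have degree at most $20$ and if
\begin{equation}\label{eq:poincare}
\sum_{e=\{i,l\}}\|y_i-y_l\|^2\geq8\sum_{i=1}^k\|y_i-\bar y\|^2
\end{equation}
for all vectors $y_1,\ldots,y_k$ in a Euclidean space, with mean $\bar y$. An expander is connected and has at most $10k$ edges.

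Expanders exist for every $k$. Indeed, Marcus, Spielman and Srivastava \cite{MSS18} prove that for every $D\geq 3$ and every $k$, some sum $M$ of $D$ permutation matrices of size $k$ has norm at most $2\sqrt{D-1}$ on vectors of sum zero. Take $D=10$ and join $i\neq l$ by $M_{il}+M_{li}$ edges. For $\bar y=0$, the left hand side of \eqref{eq:poincare} equals $20\|y\|^2-2\langle y,My\rangle\geq8\|y\|^2$.

\begin{Prop}\label{prop:block}
Every semistable pair of type $(m,n)$ on $T_\Gamma$ has non-negative height. If $\Gamma$ is an expander, then
\[
\hgt(F,E)\geq\frac k5\cdot n\Bigl(1-\frac nm\Bigr).
\]
\end{Prop}

\begin{proof}
Set $\sigma:=kn/m$. Write $F=\bigoplus_jU_j\otimes\cO(j)$, let $F^{j}$ be the sum of the summands of degree at least $j$, and set $U:=\bigoplus_jU_j$. Let $\varphi_i\colon F\to E_i$ be the restriction of $\varphi$ to the $i$-th sheet, and let $\ell_i$ be the length of its cokernel. The sheaf
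\[
G_i:=\bigoplus_j\bigl(\varphi_i(F^j)/\varphi_i(F^{j+1})\bigr)(-j)
\]
is a rank $n$ quotient of $U\otimes\cO_{\PP}$, possibly with torsion. Therefore $\delta_i:=\deg G_i+\ell_i\geq0$. By semistability, the numbers
\[
w_j:=\sum_i\rk\varphi_i(F^j)-\sigma\rk F^j
\]
are also non-negative, and they vanish for $|j|\gg0$. Setting $w:=\sum_jw_j$, we compute
\begin{equation}\label{eq:split}
\hgt(F,E)=\sum_i\delta_i+\sum_jj(w_j-w_{j+1})=\sum_i\delta_i+w.
\end{equation}
This proves the first assertion.

Now fix a general point $x\in\PP$ and set $S_i:=\ker\bigl(U\to G_i(x)\bigr)$. The configuration on the fibre $F(x)$ is semistable, and $(U;S_1,\ldots,S_k)$ is its associated graded with respect to the flag $F^j(x)$. Given a Hermitian metric on $U$, let $P_i$ be the orthogonal projection onto $S_i^\perp$. We bound from both sides the quantity
\[
V:=\sum_i\|P_i-\bar P\|^2=kn-\frac1k\Bigl\|\sum_iP_i\Bigr\|^2,
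\]
where $\|\cdot\|$ is the Hilbert--Schmidt norm and $\bar P$ is the mean of the $P_i$.

\vskip 3pt

\textbf{Step 1.} We show that $V\leq5\sum_i\delta_i$ for every metric. The kernel of $U\otimes\cO_{\PP}\to G_i$ has rank $m-n$ and degree $-\deg G_i$, and it has no summand of positive degree. Its global sections thus form a subspace $S_i^\circ\subseteq S_i$ of dimension at least $m-n-\deg G_i$.

Let $e=\{i,l\}$ be an edge. The images of the spaces $F^j(x_e)$ in the fibre of $E$ at the corresponding node form a flag. Its associated graded is a quotient of $U$ of dimension at least $n-\ell_i$, and the quotient map factors through both $G_i(x_e)$ and $G_l(x_e)$. Hence $\dim(S_i^\circ+S_l^\circ)\leq m-n+\ell_i$, and so
\[
\dim(S_i\cap S_l)\geq m-n-\delta_i-\delta_l.
\]
As $\tr\bigl((1-P_i)(1-P_l)\bigr)\geq\dim(S_i\cap S_l)$, we get $\|P_i-P_l\|^2\leq2(\delta_i+\delta_l)$. Summing over the edges and using \eqref{eq:poincare} gives $8V\leq40\sum_i\delta_i$.

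\vskip 3pt

\textbf{Step 2.} We show that the supremum of $V$ over all metrics is at least $kn(1-n/m)-w$. If $U'\subseteq U_j$ is a subspace, the semistability of $F(x)$, applied to the preimage of $U'$ in $F^j(x)$, yields
\[
\sigma\dim U'-N(U')\leq w_{j+1}.
\]
List the Harder--Narasimhan factors of all the $U_j$, and denote their dimensions by $u_a$ and their slopes by $\sigma_a\in[0,k]$. Then $\sum_au_a=m$ and $\sum_au_a\sigma_a=\sigma m$. For each $j$, take $U'$ to be the step of the filtration formed by the factors of slope less than $\sigma$. Summing over $j$, we find
\[
\sum_{\sigma_a>\sigma}u_a(\sigma_a-\sigma)=\sum_{\sigma_a<\sigma}u_a(\sigma-\sigma_a)\leq w.
\]
Consequently $\sum_au_a(\sigma_a-\sigma)^2\leq(k-\sigma)w+\sigma w$, that is, $\sum_au_a\sigma_a^2\leq\sigma^2m+kw$.

Split these filtrations, and endow each factor with a metric as in (G2). Rescaling the factors by a suitable one-parameter subgroup makes each $S_i$ converge to its associated graded. We obtain in this way metrics on $U$ for which $\|\sum_iP_i\|^2$ is arbitrarily close to $\sum_au_a\sigma_a^2$. Therefore
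\[
\sup V\geq kn-\frac{\sigma^2m}{k}-w=kn\Bigl(1-\frac nm\Bigr)-w.
\]

Combining the two steps with \eqref{eq:split}, we conclude that $kn(1-n/m)\leq5\sum_i\delta_i+w\leq5\hgt(F,E)$.
\end{proof}

\subsection{A degeneration}\label{subsec:family}
Set $K:=\bC((s))$. Let $\cP$ be the blow-up of $\PP_{\bC[[s]]}$ at finitely many distinct closed points, possibly none. Choose distinct smooth points $x_1,\ldots,x_B$ of its central fibre, and transpositions $\tau_1,\ldots,\tau_B$ generating $\fS_k$.

We define an $\fS_k$-cover of the $s$-adic completion of $\cP$ as follows. Away from the points $x_\nu$ it is trivial. Near $x_\nu$, with local coordinate $\xi$, it is induced from the $\langle\tau_\nu\rangle$-cover $y^2=\xi^2-s$. Where $\xi$ is invertible, we trivialize the latter by $y=\pm\xi(1-s/\xi^2)^{1/2}$. By Grothendieck's existence theorem, this formal cover comes from a finite cover $\cZ\to\cP$. We set $\cC:=\cZ/\fS_{k-1}$.

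The surfaces $\cP$, $\cZ$ and $\cC$ are regular, with reduced central fibres. The generic fibre $\cC_K\to\PP_K$ is geometrically connected and simply branched at $2B$ points, so it has genus $g$. Over each component of the central fibre of $\cP$, the cover $\cC$ restricts to $T_\Gamma$, where the edges of $\Gamma$ are the $\tau_\nu$ with $x_\nu$ on that component.

\vskip 3pt

The next statement is a variant of Langton's semistable reduction \cite{Lan75}.

\begin{Lem}\label{lem:langton}
Every semistable pair on $\cC_K\to\PP_K$ extends to a map of vector bundles on $\cC\to\cP$ whose restriction over each component of the central fibre of $\cP$ is a semistable pair. Its height is the sum of the heights of these restrictions.
\end{Lem}

\begin{proof}
Work over the completed local ring of $\cP$ at the generic point of a component. There the cover splits, and the pair gives $k$ surjections $\varphi_i$ of vector spaces over the fraction field. Set $N:=kn$ and choose $\Psi$ as in (G1).

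A lattice $\Lambda$ in the source determines lattices $\varphi_i(\Lambda)$ in the targets. Computed in bases of these lattices, $\Psi(\varphi)$ has a non-negative valuation, which does not depend on the bases. Choose $\Lambda$ minimizing it. We claim that the reduction modulo $s$ is then semistable. If not, it has a subspace $U'$ of dimension $m'$ with $N':=N(U')<m'N/m$. The preimage of $U'$ is a lattice of colength $m-m'$ in $\Lambda$, and its images have total colength $N-N'$. Passing to this lattice changes the valuation of $\Psi$ by
\[
rN(m-m')-rm(N-N')=r(mN'-m'N)<0,
\]
contradicting minimality.

Having made this choice for each component, extend $F$ and $E$ to the reflexive sheaves on $\cP$ and $\cC$ with the chosen lattices. These sheaves are locally free, since the surfaces are regular. The map $\varphi$ extends because it is regular in codimension one. The last assertion holds since degrees are constant in flat families.
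\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We may assume that $g\geq100k$. Let $\cP$ have $\lfloor B/10k\rfloor$ exceptional curves. Distribute the $x_\nu$ and $\tau_\nu$ so that each exceptional curve carries an expander, and put the remaining points, with arbitrary transpositions, on the remaining component. By Lemma \ref{lem:langton} and Proposition \ref{prop:block}, every semistable pair on $\cC_K$ satisfies \eqref{eq:Hb} with
\[
b=\frac k5\Bigl\lfloor\frac B{10k}\Bigr\rfloor\geq\frac g{50}-k.
\]

A stable pair over $\overline K$ is defined over a finite Galois extension of $K$. The direct sum of its conjugates is a semistable pair defined over $K$, with the same values of $m/n$ and $\hgt/n$. Hence $\cC_{\overline K}$ has property $(H_b)$. By Proposition \ref{prop:reduction}, inequality \eqref{eq:main} holds on $\cC_{\overline K}$ for all semistable bundles of slope $0\leq\mu\leq g/50-2k$.

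For each $(n,d)$ in this range, the locus in $\cM^1_{g,k}$ where \eqref{eq:main} fails is closed by Lemma \ref{lem:closed}, and it does not contain the point $[\cC_{\overline K}]$. A very general curve avoids these countably many proper closed subsets.
\end{proof}

\section{Bundles with many sections via the symmetric group}\label{sec:sym}

In this last section we prove Theorem \ref{thm:C} and Corollary \ref{cor:D}. All implicit constants depend only on $k$.

Let $f\colon C\to\PP$ be simply branched, and let $p\colon Z\to C$ be the $\fS_{k-1}$-cover given by its Galois closure. We identify irreducible representations of symmetric groups with Young diagrams. For a diagram $\rho$ with $k-1$ boxes, consider the bundle
\[
E_\rho:=(p_*\cO_Z\otimes\rho)^{\fS_{k-1}}
\]
of rank $n:=\dim\rho$. We shall see that $f_*E_\rho$ is very unbalanced, whereas for general $f$ the bundle $E_\rho$ is nearly semistable.

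\subsection{Counting sections}
Recall that the \emph{content} of the box in row $i$ and column $j$ is $j-i$. The computation of moments in the next proof is standard, see \cite{Ker93, Bia98}.

\begin{Prop}\label{prop:sections}
Assume that $\rho$ has at most $a$ rows and at most $a'$ columns. Let $E$ be a twist of $E_\rho$ by a power of $A$, of slope $g-1-\epsilon$ with $\epsilon\geq0$. Then
\[
\frac{h^0(C,E)}{n}\geq\frac B{a+a'}-\epsilon.
\]
\end{Prop}

\begin{proof}
By the branching rule, $f_*E_\rho=\bigoplus_\lambda\cV_\lambda$, where $\lambda$ runs over the diagrams obtained by adding a box to $\rho$. Let $c_\lambda\in[-a,a']$ be the content of the added box, and set $\theta_\lambda:=\dim\lambda/(kn)$, so that $\sum\theta_\lambda=1$.

The Jucys--Murphy element $X=\sum_{i<k}(i\ k)$ acts by $c_\lambda$ on the copy of $\rho$ in $\lambda$. Let $e_\rho\in\bC[\fS_{k-1}]$ be the central idempotent of $\rho$. Taking traces in the regular representation of $\fS_k$, we have $\sum\theta_\lambda c_\lambda^r=\tr(X^re_\rho)/\tr(e_\rho)$. No term of $X$ lies in $\fS_{k-1}$, and $X^2-(k-1)$ is a sum of $3$-cycles moving $k$. Hence
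\[
\sum\theta_\lambda c_\lambda=0,\qquad\sum\theta_\lambda c_\lambda^2=k-1.
\]
Setting $\gamma:=\sum_{c_\lambda>0}\theta_\lambda c_\lambda=\sum_{c_\lambda<0}\theta_\lambda|c_\lambda|$, we deduce that $k-1\leq(a+a')\gamma$.

The normalized character of $\lambda$ at a transposition is the sum of the contents of $\lambda$ divided by $\binom k2$. By \eqref{eq:degV}, the slope of $\cV_\lambda$ is therefore $Bc_\lambda/(k(k-1))$ plus a constant independent of $\lambda$. By \eqref{eq:RR}, the bundle $f_*E$ has slope $-1-\epsilon/k$. Thus its summand indexed by $\lambda$ has rank $kn\theta_\lambda$ and slope
\[
-1-\frac\epsilon k+\frac{Bc_\lambda}{k(k-1)}.
\]
Adding the Euler characteristics of the summands with $c_\lambda>0$, we find that $h^0(C,E)\geq nB\gamma/(k-1)-n\epsilon$. The claim follows.
\end{proof}

\subsection{Approximate semistability}
We need to control certain modifications of the trivial bundle $\rho\otimes\cO_{\PP}$. For a transposition $\tau\in\fS_{k-1}$, let $Q_\tau:=(1-\tau)/2$ be the projection of $\rho$ onto the $(-1)$-eigenspace. The \emph{modification of type $\tau$ at $x$} consists of the local sections $v$ with $Q_\tau v(x)=0$. A \emph{round} consists of one modification of each of the $t:=\binom{k-1}2$ types, performed at new general points. Bounds similar to the following one, for isomonodromic deformations, are due to Landesman and Litt \cite{LL24}.

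\begin{Lem}\label{lem:rounds}
After any number of rounds, the degrees of the summands of the resulting bundle differ by $O(1)$.
\end{Lem}

\begin{proof}
Let a round transform $G=\bigoplus\cO(e_i)$ into $G'=\bigoplus\cO(e_i')$, with both sequences non-increasing. Since $G(-t)\subseteq G'\subseteq G$, the differences $d_i:=e_i-e_i'$ lie in $[0,t]$. Their mean is $\bar d=\sum_\tau\rk(Q_\tau)/n$. Put $\Phi(G):=\sum_i(e_i-\bar e)^2$ and $D_j:=\sum_{i\leq j}(d_i-\bar d)$. Summation by parts gives
\begin{equation}\label{eq:drift}
\Phi(G')-\Phi(G)=-2\sum_{j=1}^{n-1}(e_j-e_{j+1})D_j+O(1).
\end{equation}

Suppose that $e_j-e_{j+1}>t$, and let $G_j$ be the sum of the first $j$ summands of $G$. Then $G_j\cap G'$ is the sum of the first $j$ summands of $G'$. Let $Y\subset\rho$ be the fibre of $G_j$ at a general point, and let $P$ be the orthogonal projection onto $Y$ for an invariant metric. As the modifications take place at general points,
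\[
d_1+\cdots+d_j=\sum_\tau\rk(Q_\tau P)\geq\sum_\tau\tr(Q_\tau P)=j\bar d,
\]
where the last equality holds by Schur's lemma. If the inequality were an equality, each $PQ_\tau P$ would have only the eigenvalues $0$ and $1$. Then $Y$ would be invariant under all transpositions, contradicting the irreducibility of $\rho$. Hence $D_j\geq1/n$.

The terms of \eqref{eq:drift} with $e_j-e_{j+1}\leq t$ are bounded. It follows that $\Phi$ decreases whenever the largest gap $e_j-e_{j+1}$ exceeds a certain constant. When it does not, both $\Phi(G)$ and $\Phi(G')$ are $O(1)$. So $\Phi$ stays bounded.
\end{proof}

\begin{Prop}\label{prop:nearly}
If $B\geq\binom k2$ and $f$ is general, then $\mu_{\max}(E_\rho)\leq\mu(E_\rho)+O(1)$.
\end{Prop}

\begin{proof}
The bundles $E_\rho$ form a family, \'etale locally on the Hurwitz space. By the semicontinuity of $\mu_{\max}$, it suffices to treat a single cover over some extension of $\bC$. We use the construction of Subsection \ref{subsec:family} with $\cP=\PP_{\bC[[s]]}$. We take the points $x_\nu$ general, and let the $\tau_\nu$ run cyclically through all transpositions of $\fS_k$.

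The map $p\colon\cZ\to\cC$ is flat, so $\cE:=(p_*\cO_\cZ\otimes\rho)^{\fS_{k-1}}$ is a vector bundle on $\cC$. Consider its restriction $\cE_l$ to the $l$-th sheet of the central fibre, and identify $\fS_{k-1}$ with the stabilizer of $l$. Away from the $x_\nu$ we have $\cE_l=\rho\otimes\cO$. If $\tau_\nu$ moves $l$, then $p$ is \'etale over the point $x_\nu$ of this sheet, and the equality extends across it. If $\tau_\nu$ fixes $l$, then $\cE$ is locally spanned by $\rho^+$ and $y\rho^-$, where $y$ restricts to $\pm\xi$. This is the modification of type $\tau_\nu$ at $x_\nu$.

Thus $\cE_l$ arises from $\rho\otimes\cO$ by a number of rounds and $O(1)$ further modifications. By Lemma \ref{lem:rounds}, we have $\mu_{\max}(\cE_l)\leq\mu(\cE_l)+O(1)$ for all $l$.

The maximal destabilizing subbundle of $\cE_{\overline K}$ is defined over $K$. It extends to a saturated subsheaf of $\cE$, which is locally free and whose restriction to each sheet injects into $\cE_l$. Therefore
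\[
\mu_{\max}(\cE_{\overline K})\leq\sum_l\mu_{\max}(\cE_l)\leq\sum_l\mu(\cE_l)+O(1)=\mu(\cE_{\overline K})+O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By enlarging $c(k)$ we may assume that $g$ is large, since for bounded $g$ one can take $E=\cO_C$. Write $\lceil2\sqrt{k-1}\,\rceil=a+a'$ with $|a-a'|\leq1$. Then $aa'=\lfloor(a+a')^2/4\rfloor\geq k-1$, so some diagram $\rho$ with $k-1$ boxes fits into an $a\times a'$ rectangle.

Let $f$ be general, and let $E$ be the twist of $E_\rho$ by a power of $A$ for which $g-1-k<\mu_{\max}(E)\leq g-1$. By Proposition \ref{prop:nearly}, we have $\mu(E)=g-1-\epsilon$ with $0\leq\epsilon=O(1)$. Proposition \ref{prop:sections} then gives
\[
\frac{h^0(C,E)}{\rk(E)}\geq\frac g{a+a'}-O(1).
\]
Some Harder--Narasimhan factor of $E$ satisfies the same inequality. This factor is semistable, of rank at most $\dim\rho$ and of slope in $[0,g-1]$.

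We have proved the theorem for a general point of $\cM^1_{g,k}$. For given $g$ only finitely many ranks and degrees occur, so Lemma \ref{lem:closed} extends it to every point.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
The lower bounds are given by Theorem \ref{thm:C}. The upper bound is Clifford's theorem for $k=2$ and Theorem \ref{thm:A} for $k=3$. For $k\geq4$ we have $\cM^1_{g,4}\subseteq\cM^1_{g,k}$. By Theorem \ref{thm:A} and Lemma \ref{lem:closed}, the inequality $h^0(C,E)\leq d/4+n$ therefore holds on a very general $k$-gonal curve for all slopes in $[0,g-2]$. Twisting by a point changes $h^0$ by at most $n$, so $\beta(C)\leq g/4+2$. It remains to note that $\lceil2\sqrt{k-1}\,\rceil=4$ for $k=4,5$.
\end{proof}

\begin{Ex}
For $k=5$ and $\rho=(2,2)$, the bundle $E_\rho$ has rank $2$, and $f_*E_\rho$ is the sum of two bundles of rank $5$ whose slopes differ by $(g+4)/5$. A twist of slope close to $g-1$ has at least $g/2-O(1)$ sections, whereas \eqref{eq:main} would allow only $2g/5+O(1)$.
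\end{Ex}

\begin{thebibliography}{CKK15}

\bibitem[AGL07]{AGL07}
C.~Arezzo, A.~Ghigi and A.~Loi. Stable bundles and the first eigenvalue of the Laplacian. {\em J. Geom. Anal.}, 17:375--386, 2007.

\bibitem[Bal89]{Bal89}
E.~Ballico. A remark on linear series on general $k$-gonal curves. {\em Boll. Un. Mat. Ital. A (7)}, 3:195--197, 1989.

\bibitem[BGN97]{BGN97}
L.~Brambila-Paz, I.~Grzegorczyk and P.~E. Newstead. Geography of Brill--Noether loci for small slopes. {\em J. Algebraic Geom.}, 6:645--669, 1997.

\bibitem[Bia98]{Bia98}
P.~Biane. Representations of symmetric groups and free probability. {\em Adv. Math.}, 138:126--181, 1998.

\bibitem[CFK26]{CFK26}
Y.~Choi, F.~Flamini and S.~Kim. Universal extension spaces and modular maps: unveiling irreducible components of Brill--Noether loci of stable bundles on a general $\nu$-gonal curve. arXiv:2602.19321, 2026.

\bibitem[CH88]{CH88}
M.~Cornalba and J.~Harris. Divisor classes associated to families of stable varieties, with applications to the moduli space of curves. {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 21:455--475, 1988.

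\bibitem[CKK15]{CKK15}
G.~Cornelissen, F.~Kato and J.~Kool. A combinatorial Li--Yau inequality and rational points on curves. {\em Math. Ann.}, 361:211--258, 2015.

\bibitem[CM99]{CM99}
M.~Coppens and G.~Martens. Linear series on a general $k$-gonal curve. {\em Abh. Math. Sem. Univ. Hamburg}, 69:347--371, 1999.

\bibitem[CVZ23]{CVZ23}
W.~Castryck, F.~Vermeulen and Y.~Zhao. Scrollar invariants, syzygies and representations of the symmetric group. {\em J. Reine Angew. Math.}, 796:117--159, 2023.

\bibitem[FL21]{FL21}
S.~Feyzbakhsh and C.~Li. Higher rank Clifford indices of curves on a K3 surface. {\em Selecta Math. (N.S.)}, 27:Paper No.~48, 2021.

\bibitem[JR21]{JR21}
D.~Jensen and D.~Ranganathan. Brill--Noether theory for curves of a fixed gonality. {\em Forum Math. Pi}, 9:Paper No.~e1, 2021.

\bibitem[Ker93]{Ker93}
S.~V. Kerov. Transition probabilities for continual Young diagrams and the Markov moment problem. {\em Funct. Anal. Appl.}, 27:104--117, 1993.

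\bibitem[Kin94]{Kin94}
A.~D. King. Moduli of representations of finite-dimensional algebras. {\em Quart. J. Math. Oxford (2)}, 45:515--530, 1994.

\bibitem[KN79]{KN79}
G.~Kempf and L.~Ness. The length of vectors in representation spaces. In {\em Algebraic geometry (Copenhagen, 1978)}, Lecture Notes in Math. 732, pages 233--243. Springer, 1979.

\bibitem[Lan75]{Lan75}
S.~G. Langton. Valuative criteria for families of vector bundles on algebraic varieties. {\em Ann. of Math. (2)}, 101:88--110, 1975.

\bibitem[Lar21]{Lar21}
H.~K. Larson. A refined Brill--Noether theory over Hurwitz spaces. {\em Invent. Math.}, 224:767--790, 2021.

\bibitem[LL24]{LL24}
A.~Landesman and D.~Litt. Geometric local systems on very general curves and isomonodromy. {\em J. Amer. Math. Soc.}, 37:683--729, 2024.

\bibitem[LN10]{LN10}
H.~Lange and P.~E. Newstead. Clifford indices for vector bundles on curves. In {\em Affine flag manifolds and principal bundles}, pages 165--202. Birkh\"auser, 2010.

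\bibitem[LY82]{LY82}
P.~Li and S.-T. Yau. A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces. {\em Invent. Math.}, 69:269--291, 1982.

\bibitem[Mar46]{Mar46}
A.~Maroni. Le serie lineari speciali sulle curve trigonali. {\em Ann. Mat. Pura Appl. (4)}, 25:343--354, 1946.

\bibitem[Mer02]{Mer02}
V.~Mercat. Clifford's theorem and higher rank vector bundles. {\em Internat. J. Math.}, 13:785--796, 2002.

\bibitem[MFK94]{MFK94}
D.~Mumford, J.~Fogarty and F.~Kirwan. {\em Geometric invariant theory}. Springer, third edition, 1994.

\bibitem[MS86]{MS86}
G.~Martens and F.-O. Schreyer. Line bundles and syzygies of trigonal curves. {\em Abh. Math. Sem. Univ. Hamburg}, 56:169--189, 1986.

\bibitem[MSS18]{MSS18}
A.~W. Marcus, D.~A. Spielman and N.~Srivastava. Interlacing families IV: Bipartite Ramanujan graphs of all sizes. {\em SIAM J. Comput.}, 47:2488--2509, 2018.

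\bibitem[Pfl17]{Pfl17}
N.~Pflueger. Brill--Noether varieties of $k$-gonal curves. {\em Adv. Math.}, 312:46--63, 2017.

\bibitem[Re98]{Re98}
R.~Re. Multiplication of sections and Clifford bounds for stable vector bundles on curves. {\em Comm. Algebra}, 26:1931--1944, 1998.

\end{thebibliography}

\end{document}
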